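\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\G}{\mathbb G}
\newcommand{\E}{\mathbf E}
\newcommand{\Prob}{\mathbf P}
\newcommand{\e}{\epsilon}
\newcommand{\D}{\mathcal D}
\newcommand{\calH}{\mathcal H}
\newcommand{\Var}{\operatorname{Var}}

\begin{document}
\title{An oscillator with several wells driven by noise with long memory}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study an oscillator with several potential wells, forced by a small stationary Gaussian noise whose covariance may decay arbitrarily slowly. For a single well and a superposition of Ornstein--Uhlenbeck processes, Gomez, Iyer, Le and Novikov showed that the rescaled energy converges to a diffusion. For several wells they conjectured convergence to a diffusion on the Reeb graph, with explicit gluing conditions. We prove this conjecture for every initial point, and for a class of noises that need no Markovian representation. The result extends to forcing by fractional Brownian motion of any Hurst index. The proof splits independent local kicks off the noise, and combines a Nash inequality with forward and backward martingale estimates.
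\end{abstract}

\maketitle

\section{Introduction}

Let $x$ be the position of a particle on the line that obeys
\begin{equation}\label{e:osc}
  \ddot x_t+f(x_t)=\e v(t)\,,
\end{equation}
where $f$ is smooth, $\e$ is small, and $v$ is a stationary Gaussian process. Over times of order $1/\e^2$ the noise changes the energy by an amount of order one. If the potential has several wells, the particle can climb out of one and fall into another. We ask whether slowly decaying correlations in $v$ leave any memory in this motion, and show that they do not.

With $X=(x,y)$ and $H=y^2/2+\int_0^x f$, equation~\eqref{e:osc} becomes
\begin{equation}\label{e:main}
  \dot X_t=\nabla^\perp H(X_t)+\e v(t)e_2\,,\qquad \nabla^\perp=(\partial_y,-\partial_x)\,,\quad e_2=(0,1)\,.
\end{equation}
We allow more general Hamiltonians in~\eqref{e:main}. Collapsing each connected component of each level set of $H$ to a point produces the \emph{Reeb graph} $\G$ and a projection $\Pi\colon\R^2\to\G$. The slow motion is
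\[
  Y^\e_t=\Pi(X_{t/\e^2})\,,
\]
which records both the energy and the well that the particle occupies.

For white noise, $Y^\e$ converges to a diffusion on $\G$ whose behavior at the vertices is fixed by gluing conditions. This is due to Freidlin and Wentzell~\cite{FW93,FW94}, and to Freidlin and Weber~\cite{FWeb} for the degenerate noise in~\eqref{e:osc}. Barret and von Renesse~\cite{BvR} gave an approach to the non-degenerate case through Dirichlet forms. Yan~\cite{Yan} obtained gluing conditions for a colored noise, namely a function of an elliptic diffusion on a torus that runs much faster than the Hamiltonian flow. In all these works the noise is Markovian and decorrelates on a vanishing fraction of a period.

The closest work to ours is by Gomez, Iyer, Le and Novikov~\cite{GILN}. They consider~\eqref{e:main} with algebraically decaying correlations, on the same time scale as the flow. Their main theorem states that $H(X_{t/\e^2})$ converges to a diffusion, provided that $H$ has a single critical point and $v$ is a particular superposition of Ornstein--Uhlenbeck processes. They treat other Gaussian noises only for quadratic $H$. In~\cite[Section 1.2]{GILN} they conjecture the generator and the gluing conditions for Hamiltonians with saddle points. To our knowledge this has remained open. Markovian limits of equations driven by fractional Brownian motion (fBm) were also found by Hairer and Li~\cite{HL}, but there the memory is removed by an auxiliary fast Markov process and no graph appears.

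Informally, we prove the following.
\begin{enumerate}
  \item The conjecture of~\cite{GILN} holds from every initial point, including points on separatrices. Several saddles may lie on one level curve. The noise need only satisfy two conditions on its covariance, which also enlarges the class of admissible noises for a single well.
  \item The same conclusion holds when the force in~\eqref{e:osc} is the derivative of an fBm with any Hurst index in $(0,1)$.
\end{enumerate}

\subsection{Main result for Hamiltonians with several critical points.}

We make one assumption on the Hamiltonian.
\begin{itemize}
  \item[(H)] $H$ is smooth and tends to $+\infty$ at infinity. It has finitely many critical points, all non-degenerate, and $\partial_y^2H\neq0$ at each saddle.
\end{itemize}
The last requirement is automatic for~\eqref{e:osc}. The noise $v$ is a centered stationary Gaussian process on $\R$ with continuous paths and covariance $R(t)=\E v(t)v(0)$. We assume the following.
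\begin{itemize}
  \item[(N1)] $R(t)\to0$ as $t\to\infty$, and there is a nonincreasing integrable function $\kappa\colon[0,\infty)\to[0,\infty)$ such that $|R(t+s)-R(t)|\le\kappa(t)$ for $t\ge0$ and $s\in[0,1]$.
  \item[(N2)] For some $c>0$ and some integer $m\ge1$, the spectral density satisfies
  \[
    S(\xi):=\frac1\pi\int_0^\infty R(u)\cos(\xi u)\,du\ \ge\ c\min\bigl(|\xi|,|\xi|^{-1}\bigr)^{2m}\,,\qquad \xi\ne0\,.
  \]
\end{itemize}
Integrals of $R$ over $[0,\infty)$ are improper. Their convergence is part of Lemma~\ref{l:coef}.

The graph $\G$ has finitely many edges $I_j$, exactly one of them unbounded. We parametrize each edge by the value $h$ of $H$, and primes denote derivatives in $h$. A point of $I_j$ is a closed orbit $C_j(h)$ of the unperturbed flow $\Phi_t$. A vertex $O_k$, at level $h_k$, is \emph{exterior} if it is a local extremum of $H$. Otherwise it is \emph{interior}, and consists of saddles and the separatrices that join them. Following~\cite{GILN}, set
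\begin{gather}
  \notag\Lambda_j(h)=\oint_{C_j(h)}\frac{dl}{|\nabla H|}\,,\qquad
  K_{j,h}(u)=\oint_{C_j(h)}\partial_yH(\Phi_uX)\,\partial_yH(X)\,\frac{dl(X)}{|\nabla H(X)|}\,,\\
  \label{e:Sigma}\Sigma_j(h)=2\int_0^\infty R(u)K_{j,h}(u)\,du\,,\qquad
  Lu=\frac1{2\Lambda_j}\bigl(\Sigma_ju'\bigr)'\quad\text{on }I_j\,.
\end{gather}
Thus $\Lambda_j$ is the period. We often omit the index $j$.

For a separatrix $\gamma=(x_\gamma(t),y_\gamma(t))_{t\in\R}$, let
\begin{equation}\label{e:beta}
  \beta(\gamma)=\iint R(t-t')\,\dot x_\gamma(t)\,\dot x_\gamma(t')\,dt\,dt'\,.
\end{equation}
This is the variance of the random Melnikov integral $\int v\dot x_\gamma\,dt$ (compare~\cite{FS}). If $I_j$ ends at an interior vertex $O_k$, let $\beta_{kj}$ be the sum of $\beta(\gamma)$ over the separatrices in $O_k$ that border $\Pi^{-1}(I_j)$. We will see that $\beta_{kj}$ is the limit of $\Sigma_j$ at $O_k$. The gluing condition is
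\begin{equation}\label{e:glue}
  \sum_{j\colon I_j\sim O_k}\pm\,\beta_{kj}\,u_j'(O_k)=0\,,
\end{equation}
where $u_j'(O_k)$ is the limit of $u'$ along $I_j$, and the sign is that of $h-h_k$ on $I_j$.

Let $\D$ be the set of compactly supported continuous functions $u$ on $\G$ such that $u$ and $\Sigma u'$ are $C^1$ inside the edges, $Lu$ extends continuously to $\G$, and~\eqref{e:glue} holds at every interior vertex. A continuous process $Y$ \emph{solves the martingale problem} if $u(Y_t)-\int_0^tLu(Y_s)\,ds$ is a martingale for all $u\in\D$. Finally, we assume that on the unbounded edge
\begin{equation}\label{e:feller}
  \int^\infty\frac{|\{H\le h\}|}{\Sigma(h)}\,dh=\infty\,,
\end{equation}
where $|\cdot|$ denotes area. This is Feller's condition for the limit not to explode.

\begin{theorem}\label{t:main}
Assume \textup{(H), (N1), (N2)} and~\eqref{e:feller}, and let $X_*\in\R^2$. The martingale problem has a solution $Y$ with $Y_0=\Pi(X_*)$, unique in law. If $X$ solves~\eqref{e:main} with $X_0=X_*$, then
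\[
  Y^\e\longrightarrow Y\qquad\text{in distribution in }C([0,\infty),\G)\,,\text{ as }\e\to0\,.
\]
The same holds if $X_0$ is a measurable function of $v|_{(-\infty,0]}$, depending on $\e$, that converges to $X_*$ in probability.
\end{theorem}

For general $H$ the solution of~\eqref{e:main} could blow up. The proof shows that this happens before time $T/\e^2$ with vanishing probability, so the definition of $Y^\e$ on that event is immaterial.

\begin{remark}
Every covariance $R(t)=\int_{(0,\infty)}e^{-\lambda|t|}\,\nu(d\lambda)$, with $\nu$ a nonzero finite measure, satisfies (N1) with $\kappa(t)=R(t)-R(t+1)$ and (N2) with $m=1$. This covers the noise in the main theorem of~\cite{GILN}, and covariances that decay like $1/\ln t$. Our hypotheses also allow $R$ to change sign and $S$ to vanish at the origin. They exclude spectral densities that decay faster than every power, such as that of $R(t)=(1+t^2)^{-1/2}$. We do not address the slow angle variable or the two-dimensional noises that are also considered in~\cite{GILN}.
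\end{remark}

\begin{remark}\label{r:fourier}
Let $g_n$ be the Fourier coefficients of the periodic function $t\mapsto\partial_yH(\Phi_tX)$, for $X\in C_j(h)$. Then
\begin{equation}\label{e:fourier}
  \Sigma=2\pi\Lambda\sum_{n\neq0}S\Bigl(\frac{2\pi n}\Lambda\Bigr)|g_n|^2\,,\qquad
  \beta(\gamma)=\int_\R S(\xi)\,\Bigl|\int_\R e^{-i\xi t}\dot x_\gamma(t)\,dt\Bigr|^2d\xi\,.
\end{equation}
For~\eqref{e:osc} with periods bounded at high energy, this gives $\Sigma\le C\oint y\,dx=C|\{H\le h\}|$, so~\eqref{e:feller} holds. In a double well with homoclinic loops $\gamma_1,\gamma_2$, the weights in~\eqref{e:glue} are $\beta(\gamma_1)$ and $\beta(\gamma_2)$ for the wells, and their sum for the outer edge.
\end{remark}

We briefly describe the proof. Since $X$ is not Markovian, we cannot decompose its path into excursions from a separatrix as in~\cite{FW94,FWeb,Yan}. We avoid following the path near separatrices altogether. Condition (N2) lets us write $v$ as a sum of independent, localized Gaussian ``kicks'' and an independent remainder, which keeps all of the memory. Given the remainder, the dynamics is a Markov chain that preserves area. This has two consequences. A Nash inequality shows that the law of $X$ spreads out, so the solution can be compared with one started from Lebesgue measure. For the latter, the kicks generate martingales both forward and backward in time, and this bounds the mean effect of a kick uniformly in the time elapsed since it. That bound controls the long correlations. It also shows that limiting densities lie in $W^{1,2}_{\rm loc}(\R^2)$ and so cannot jump across a separatrix, which yields~\eqref{e:glue}.

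Several ingredients are borrowed. The smoothing argument is Nash's~\cite{Nash}, in the form used for non-reversible chains in~\cite{DSC}. Forward and backward martingales go back to Lyons and Zheng~\cite{LZ}. Splitting independent local pieces off a Gaussian field is a familiar device, used for instance in~\cite{DGRS}. Perturbed test functions~\cite{Kushner} are the main tool of~\cite{GILN}. Reading gluing conditions off Sobolev regularity in the plane is an idea from~\cite{BvR}.

\subsection{Main result for fractional Brownian forcing.}

Let $B^\calH$ be a standard fBm with Hurst index $\calH\in(0,1)$, and consider
\begin{equation}\label{e:fbm}
  dx_t=y_t\,dt\,,\qquad dy_t=-f(x_t)\,dt+\e\,dB^\calH_t\,.
\end{equation}

\begin{corollary}\label{c:fbm}
Suppose that $H=y^2/2+\int_0^xf$ satisfies \textup{(H)}. Define $\Sigma$ and $\beta$ by~\eqref{e:fourier}, with $S$ replaced by
\[
  S_\calH(\xi)=\frac{\Gamma(2\calH+1)\sin(\pi\calH)}{2\pi}\,|\xi|^{1-2\calH}\,.
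\]
Assume~\eqref{e:feller}, which is automatic if $f$ is a polynomial. Then for every initial point $X_*$, the solution of~\eqref{e:fbm} satisfies $\Pi(X_{\cdot/\e^2})\to Y$ in distribution, where $Y$ solves the corresponding martingale problem with $Y_0=\Pi(X_*)$.
\end{corollary}

For $\calH=1/2$ one has $\Sigma=\oint y\,dx$, and this is the limit found in~\cite{FWeb}.

\subsection{Plan of this paper.}
Section~\ref{s:fbm} deduces Corollary~\ref{c:fbm} from Theorem~\ref{t:main}. The kicks are constructed in Section~\ref{s:noise}, and the limiting diffusion is studied in Section~\ref{s:limit}. Section~\ref{s:proof} reduces Theorem~\ref{t:main} to Hamiltonians that are quadratic at infinity. These are treated in Section~\ref{s:prop}, using a smoothing estimate proved in Section~\ref{s:nash}. Two deterministic lemmas are proved in the appendices. Throughout, $c$ and $C$ are positive constants independent of $\e$, and $\e$ is sufficiently small.

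\section{Proof of convergence for fractional Brownian forcing.}\label{s:fbm}

The idea is to trade the rough force for a continuous one by a linear change of variables.

\begin{proof}[Proof of Corollary~\ref{c:fbm}]
Choose $\lambda>0$ so that $f'+\lambda^2\neq0$ at every zero of $f$. Extend $B^\calH$ to negative times and let $v(t)=\int_{-\infty}^te^{-\lambda(t-s)}\,dB^\calH_s$. By~\cite[Section 2]{CKM}, $v$ is a continuous stationary Gaussian process with spectral density $S_\calH(\xi)/(\lambda^2+\xi^2)$. For $\calH\ne1/2$ its covariance is $c_1t^{2\calH-2}+O(t^{2\calH-4})$ as $t\to\infty$, and for $\calH=1/2$ it decays exponentially. Hence (N1) holds with $\kappa(t)=C(1+t)^{2\calH-3}$, and (N2) holds with $m=2$.

Put $\tilde x=\lambda x-(y-\e v)$ and $\tilde y=x$. Since $dv=-\lambda v\,dt+dB^\calH$, the pair $(\tilde x,\tilde y)$ solves~\eqref{e:main} with
\[
  \tilde H(\tilde x,\tilde y)=H(\tilde y,\lambda\tilde y-\tilde x)\,.
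\]
This is $H$ composed with an area-preserving linear map. As $\partial_{\tilde y}^2\tilde H=f'+\lambda^2$, it satisfies (H). The new initial point depends on the noise only through $\e v(0)$, as Theorem~\ref{t:main} allows.

Along unperturbed orbits $\partial_{\tilde y}\tilde H=\lambda y-\dot y$. The squared Fourier coefficients and transforms in~\eqref{e:fourier} therefore acquire a factor $\lambda^2+\xi^2$, which cancels the denominator of the spectral density. So the coefficients for $(\tilde H,v)$ are those in the statement. A union bound with fourth moments gives $\e\sup_{t\le T/\e^2}|v(t)|\to0$ in probability, and the convergence follows from Theorem~\ref{t:main}.

If $f$ is a polynomial, then for large $h$ the period is bounded and $|f'|\le Ch$ on $\{H\le h\}$. Since $S_\calH(\xi)\le C(1+\xi^2)$ away from the origin,
\[
  \Sigma\le C\oint(y^2+\dot y^2)\,dt=C\oint(1+f'(x))\,y^2\,dt\le Ch\,|\{H\le h\}|\,,
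\]
which implies~\eqref{e:feller}.
\end{proof}

\section{Decomposition of the Noise.}\label{s:noise}

For $\eta\in W^{2m,2}(\R)$ let $\|\eta\|_*^2=C_0\sum_{i=0}^{2m}\int|\eta^{(i)}|^2$. The constant $C_0$ is fixed by the next lemma.

\begin{lemma}\label{l:Z}
If $C_0$ is large enough, then for every $\eta\in W^{2m,2}(\R)$ there is a unique $Z(\eta)$ in the closed linear span of $\{v(t)\}$ such that $\E[Z(\eta)v(t)]=\eta^{(m)}(t)$ for all $t$. It is linear in $\eta$, and $\E Z(\eta)^2\le\|\eta\|_*^2$.
\end{lemma}

\begin{proof}
For a finite sum $\sum c_iv(t_i)$ put $P(\xi)=\sum c_ie^{i\xi t_i}$. Fourier inversion and (N2) give
\[
  \Bigl|\sum c_i\eta^{(m)}(t_i)\Bigr|^2\le C\int\frac{\xi^{2m}|\hat\eta|^2}{S}\,d\xi\int|P|^2S\,d\xi
  \le C\|\eta\|_{W^{2m,2}}^2\,\E\Bigl(\sum c_iv(t_i)\Bigr)^2.
\]
Now apply the Riesz representation theorem.
\end{proof}

We write $Z_r(\eta)=Z(\eta(\cdot-r))$, and use a version measurable in $r$.

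\begin{lemma}\label{l:split}
Suppose that $\|\sum_{i=1}^Nc_i\eta_i\|_*\le|c|$ for all $c\in\R^N$. On an enlarged probability space there are independent standard Gaussian variables $\zeta_i$, jointly Gaussian with $v$, such that
\[
  v-\sum_i\zeta_i\eta_i^{(m)}\ \text{ is independent of }\zeta\,,\qquad\text{and}\qquad\E[\zeta_i\mid v]=Z(\eta_i)\,.
\]
\end{lemma}

\begin{proof}
The covariance matrix $Q$ of the vector $Z=(Z(\eta_i))_i$ satisfies $Q\le I$. Take a standard Gaussian vector $\zeta^0$ independent of $v$, and let $\zeta=Z+(I-Q)^{1/2}\zeta^0$. Then $\zeta$ is standard and $\E[\zeta_iv(t)]=\eta_i^{(m)}(t)$. So $\zeta$ is uncorrelated with $v-\sum\zeta_i\eta_i^{(m)}$.
\end{proof}

We call the $\zeta_i$ the \emph{kicks} associated with the $\eta_i$. The joint law of $(v,\zeta)$ is determined by the $\eta_i$. The hypothesis holds if $\|\eta_i\|_*\le1$ and the supports overlap only in null sets. With $N=1$, integration by parts in $\zeta_1$ gives the usual Gaussian formula
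\begin{equation}\label{e:ibp}
  \E[Z(\eta)G(v)]=\E\Bigl[\frac d{d\tau}G(v+\tau\eta^{(m)})\Big|_{\tau=0}\Bigr]
\end{equation}
for bounded $G$ that is $C^1$ with bounded derivative in this direction.

Next we filter the noise, to damp both high and low frequencies. Let
\[
  b(s)=\frac{s^{2m+2}e^{-s}}{(2m+2)!}\mathbf 1_{s\ge0}\,,\qquad a=b^{(m+1)}\,,\qquad w(r)=\int_0^\infty a(s)v(r+s)\,ds\,.
\]

\begin{lemma}\label{l:w}
There are functions $\eta_j$, $j\in\mathbb Z$, supported in $[j-1,j+1]$, such that $w(r)=\sum_jZ_r(\eta_j)$ and $\sum_j\eta_j^{(m)}=a*R$. Moreover,
\begin{equation}\label{e:summable}
  \sum_j\|\eta_j\|_*<\infty\qquad\text{and}\qquad\sum_{|j|>N}\|\eta_j\|_*^2=o(1/N)\,.
\end{equation}
\end{lemma}

\begin{proof}
Let $\eta=b'*R$. For $0\le i\le2m$ the function $b^{(i+1)}$ has integral zero and is bounded by $Ce^{-s/2}$. Hence
\[
  |\eta^{(i)}(r)|\le C\int_0^\infty e^{-s/2}|R(r-s)-R(r)|\,ds\le C\bigl(\kappa(|r|/2)+e^{-|r|/4}\bigr)\,,
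\]
because $|R(r-s)-R(r)|\le(1+s)\kappa(|r|/2)$ for $s\le|r|/2$. Let $\eta_j=\chi(\cdot-j)\eta$, where the translates of $\chi\in C_c^\infty(-1,1)$ form a partition of unity. Then $\|\eta_j\|_*$ is bounded by a summable nonincreasing function of $|j|$. Such a function is $o(1/|j|)$, and~\eqref{e:summable} follows. Finally, $\E[w(r)v(t)]=(a*R)(t-r)=\eta^{(m)}(t-r)$, so $w(r)=Z_r(\eta)$.
\end{proof}

\section{Properties of the Limiting Diffusion}\label{s:limit}

The following facts about the coefficients are proved in Appendix~\ref{a:coef}.

\begin{lemma}\label{l:coef}
\begin{enumerate}
  \item The integrals defining $S$ and $\Sigma$ converge. Away from the origin, $S$ is continuous, is bounded on each set $\{|\xi|\ge\xi_0\}$, and is the density of the spectral measure of $v$. Inside each edge $\Sigma$ is continuous and positive, and~\eqref{e:fourier} holds.
  \item At an interior vertex, $\Sigma_j(h)\to\beta_{kj}\in(0,\infty)$.
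  \item Near an exterior vertex, $\Lambda\asymp1$ and $\Sigma\asymp|h-h_k|$.
\end{enumerate}
\end{lemma}

We identify a function on $\G$ with its lift to $\R^2$. By the coarea formula, $\int g\,dX=\sum_j\int_{I_j}g\Lambda\,dh$. For $u\in\D$, the flux $\Sigma u'$ therefore has a limit at each end of each edge. At an exterior vertex the limit is zero, since $u$ is bounded and $1/\Sigma$ is not integrable. Thus $\Sigma u'=O(|h-h_k|)$ there, and $u'$ is bounded on all of $\G$.

\subsection{Uniqueness and non-explosion}

Diffusions on graphs were constructed in~\cite{FW93}. We include the short argument that we need. Let $M$ exceed all critical values of $H$, let $\G_M=\{h\le M\}$, and let $\tau_M$ be the hitting time of level $M$. A \emph{solution up to level $M$} is a continuous process in $\G_M$, stopped at $\tau_M$, for which $u(Y_t)-\int_0^{t\wedge\tau_M}Lu(Y_s)\,ds$ is a martingale for all $u\in\D$.

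\begin{lemma}\label{l:unique}
Given $Y_0\in\G_M$, a solution up to level $M$ is unique in law. If~\eqref{e:feller} holds, then for fixed $Y_0$ and $T$ such solutions satisfy $\Prob(\tau_M\le T)\to0$ as $M\to\infty$.
\end{lemma}

\begin{proof}
Let $\lambda>0$ and $g\in C(\G_M)$. Consider the functions that are locally absolutely continuous inside the edges, continuous at interior vertices, zero at level $M$, and have $\sum_j\int(\Sigma u'^2+\Lambda u^2)\,dh<\infty$. By Lemma~\ref{l:coef} they form a Hilbert space. Let $u$ be the minimizer in this space of
\[
  \sum_j\int\Bigl(\frac12\Sigma u'^2+\lambda\Lambda u^2-2\Lambda gu\Bigr)dh\,.
\]
Truncation at $\pm\|g\|_\infty/\lambda$ does not increase this functional, so $u$ is bounded. The Euler--Lagrange equation gives $\lambda u-Lu=g$ inside the edges, the gluing conditions, and zero flux at exterior vertices. As above, $u'$ is bounded. Hence $u$ and $Lu$ are continuous on $\G_M$, and $u$ is the restriction of an element of $\D$. The martingale property now yields
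\[
  \E\Bigl[\int_s^\infty e^{-\lambda(t-s)}g(Y_t)\mathbf 1_{t<\tau_M}\,dt\Bigm|Y|_{[0,s]}\Bigr]=u(Y_s)\,.
\]
By uniqueness of Laplace transforms and induction on the number of times, this determines the finite-dimensional distributions.

For the second claim let $\chi(h)\ge0$ be smooth, zero up to a level above all critical values, and one for large $h$. Define $U$ to vanish up to that level and to satisfy $\Sigma U'=2\chi\,|\{H\le h\}|$ beyond it. Since $\frac d{dh}|\{H\le h\}|=\Lambda$, the function $LU$ is bounded. On each $\G_M$, $U$ agrees with an element of $\D$. Thus $U(M)\Prob(\tau_M\le T)\le U(Y_0)+CT$, and $U(M)\to\infty$ by~\eqref{e:feller}.
\end{proof}

\subsection{A weak form of the gluing conditions}

A \emph{test function} is a compactly supported function on $\G$ that is smooth inside the edges and constant near every vertex. Its lift belongs to $C_c^\infty(\R^2)$. Write
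\[
  \mathcal E(\rho,\phi)=\frac12\sum_j\int_{I_j}\Sigma\,\rho'\phi'\,dh\,.
\]

\begin{lemma}\label{l:weak}
Let $\rho$ be a function on $\G$ whose lift belongs to $W^{1,2}_{\rm loc}(\R^2)$, and let $u\in\D$. There are test functions $\phi_n\to u$ uniformly, such that $\mathcal E(\rho,\phi_n)\to-\int\rho\,Lu\,dX$.
\end{lemma}

\begin{proof}
On bounded parts of $\G$ the coarea formula gives $\int\rho'^2\,(\oint|\nabla H|\,dl)\,dh<\infty$. The weight $\oint|\nabla H|\,dl$ has a positive limit at interior vertices, and is comparable to $|h-h_k|$ at exterior ones. So $\Sigma\rho'\in L^2(dh)$ on bounded parts of $\G$, and $\rho$ has a limit along each edge at each interior vertex.

These limits agree. Indeed, near a point of a separatrix we may use $H$ as a coordinate, and $\rho$ is absolutely continuous on almost every transversal coordinate line. Hence the limits along the two edges that border this separatrix are equal. The four sectors at a saddle are linked cyclically by separatrices, and $O_k$ is connected. So any two edges at $O_k$ are joined by a chain of such pairs.

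On each edge, approximate $u'$ in $L^2(dh)$ by functions in $C_c^\infty$ of the open edge with the same integral and uniformly bounded supports. Their primitives, with the values of $u$ at the vertices, are test functions $\phi_n\to u$, and $\mathcal E(\rho,\phi_n)\to\mathcal E(\rho,u)$. Now integrate by parts on each edge. The boundary terms at an interior vertex cancel, by~\eqref{e:glue} and the continuity of $\rho$. At an exterior vertex the boundary term is $O(|h-h_k|\,|\rho(h)|)$. It tends to zero along a sequence, since $\rho$ is square integrable. Thus $\mathcal E(\rho,u)=-\int\rho\,Lu\,dX$.
\end{proof}

\section{Proof of the main theorem (Theorem~\ref{t:main})}\label{s:proof}

Let $\overline\G$ be the one-point compactification of $\G$. Compactly supported functions are extended to it by zero. The main step is the following result, proved in Section~\ref{s:prop}.

\begin{proposition}\label{p:trunc}
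Assume \textup{(H), (N1), (N2)}, and suppose that $H=|X|^2/2$ outside a compact set. Let $X_0$ be as in Theorem~\ref{t:main}. Then $(Y^\e)$ is tight in $C([0,\infty),\overline\G)$, and every limit point solves the martingale problem, starting from $\Pi(X_*)$.
\end{proposition}

\begin{proof}[Proof of Theorem~\ref{t:main}]
Let $M$ exceed $H(X_*)$ and all critical values, and put $K=\{H\le M+1\}$. We first construct $\tilde H$ satisfying (H) that equals $H$ on $K$, exceeds $M+1$ off $K$, and equals $|X|^2/2$ outside a compact set. Interpolating between $H$ and $|X|^2/2$ with a cutoff at a large radius gives a function $H_1$ with all these properties, except possibly (H). Its critical points outside $K$ form a compact set. Let $\chi$ be a cutoff equal to one near this set and supported off $K$. Put $\tilde H=H_1+\chi Q$, where $Q$ is a small quadratic polynomial with $Q(0)=0$. All critical points of $\tilde H$ outside $K$ then lie in the interior of $\{\chi=1\}$.

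Call $Q$ bad if $H_1+Q$ has a critical point at which $\det\nabla^2(H_1+Q)$ or $\partial_y^2(H_1+Q)$ vanishes. A bad $Q$ is a smooth function of that point and of the Hessian there, and the Hessian ranges over a two-dimensional algebraic set. So the bad polynomials form a null set in the five-dimensional space of all $Q$. Any other small $Q$ will do.

Apply Proposition~\ref{p:trunc} to $\tilde H$. Each $u\in\D$ agrees on $\G_M$ with an element of $\D$ supported in $\{h<M+1\}$, and this element also lies in the domain for $\tilde H$. Hence every limit point, stopped at $\tau_M$, is a solution up to level $M$. By Lemma~\ref{l:unique} these stopped laws are unique, they are consistent as $M$ varies, and $\Prob(\tau_M\le T)\to0$. They therefore extend to a unique law on $C([0,\infty),\G)$ (see~\cite[Theorem 1.3.5]{SV}). This is the unique solution $Y$ of the martingale problem.

Let $G$ be bounded and continuous on $C([0,T],\G)$. Let $\chi_M$ be a continuous function of the path, with values in $[0,1]$, that equals one if the path stays below level $M-1$ and zero if it reaches level $M$. The dynamics for $H$ and $\tilde H$ agree until level $M$ is reached, so
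\[
  \E[(G\chi_M)(Y^\e)]\to\E[(G\chi_M)(Y)]\,,\qquad\E\chi_M(Y^\e)\to\E\chi_M(Y)\,.
\]
Since $\E\chi_M(Y)\to1$ as $M\to\infty$, the theorem follows.
\end{proof}

\section{Proof of Proposition~\ref{p:trunc}}\label{s:prop}

From now on $H=|X|^2/2$ outside a compact set, and $T>0$ is fixed. Let $\Phi^\e_{s,t}$ be the flow of~\eqref{e:main}. For every realization of $v$ it is globally defined and preserves area, and $|D\Phi^\e_{s,t}|\le e^{C|t-s|}$. For $u$ in a bounded interval, Gronwall's inequality gives
\begin{equation}\label{e:gron}
  \sup_{\R^2}\Bigl(|\Phi^\e_{r,r+u}-\Phi_u|+|D\Phi^\e_{r,r+u}-D\Phi_u|\Bigr)\le C\e\int_r^{r+u}|v|\,.
\end{equation}
If $v$ is replaced by $v+\tau g$, then
\begin{equation}\label{e:var}
  \partial_\tau\Phi^\e_{s,t}(X)\big|_{\tau=0}=\e\int_s^tg(r)\,D\Phi^\e_{r,t}(\Phi^\e_{s,r}X)\,e_2\,dr\,.
\end{equation}

Besides the solution $X_t$ we use the \emph{stationary solution} $\hat X_t=\Phi^\e_{0,t}(X)$, $t\in\R$, where $X$ is distributed according to Lebesgue measure. We write $\|\cdot\|_p$ for the norm in $L^p(dX)$ or $L^p(dX\otimes\Prob)$. For every $t$, the change of variables $X\mapsto\hat X_t$ preserves $dX\otimes\Prob$. Differentiating $\psi\circ\Phi_{r+u-r'}(\hat X_{r'})$ in $r'$ gives, for $\psi\in C_c^\infty(\R^2)$,
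\begin{equation}\label{e:duhamel}
  \psi(\hat X_{r+u})-\psi(\Phi_u\hat X_r)=\e\int_r^{r+u}v(r')\,\partial_y(\psi\circ\Phi_{r+u-r'})(\hat X_{r'})\,dr'\,.
\end{equation}

\subsection{A priori estimates}

The first lemma says that finitely many kicks can move the particle in every direction. It is proved in Appendix~\ref{a:control}.

\begin{lemma}\label{l:control}
There are $\ell\ge2$ and $\alpha_1,\dots,\alpha_d\in C_c^\infty(0,\ell)$, with $\sum\|\alpha_i\|_*^2\le1$, such that the $2\times d$ matrix $V(X)$ with columns
\[
  V_i(X)=\int_0^\ell\alpha_i^{(m)}(u)\,D\Phi_u(X)^{-1}e_2\,du
\]
satisfies $V(X)V(X)^T\ge cI$ for all $X\in\R^2$.
\end{lemma}

The next result transfers estimates from $\hat X$ to $X$. It is proved in Section~\ref{s:nash}.

\begin{proposition}\label{p:smooth}
Let $\ell\le t_0\le T/\e^2$, and let $\zeta$ be a possibly empty family of kicks associated with functions supported in $[t_0,\infty)$. Let $G(X)$ be a measurable functional of $X|_{[t_0,\infty)}$, $v|_{[t_0,\infty)}$ and $\zeta$. Then
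\[
  \E|G(X)|\le\frac C{\e\sqrt{t_0}}\,\|G(\hat X)\|_2+C\e^4\bigl(\E\,G(X)^2\bigr)^{1/2}\,,
\]
where $C$ depends only on $H$, $R$ and $T$.
\end{proposition}

In the third estimate, it is essential that the constant does not depend on how far the support of $\eta$ is from the origin.

\begin{lemma}\label{l:mart}
Let $p\ge2$ and $\psi\in C_c(\R^2)$. Suppose that $\|\eta\|_*=1$, and that $\eta$ is supported in an interval of length at most $\ell$ contained in $[0,\infty)$ or in $(-\infty,0]$. Let $r_i=r_0+i\ell$ for $0\le i<N$, and let $\zeta_i$ be the kicks associated with $\eta(\cdot-r_i)$. Then
\begin{equation}\label{e:martsum}
  \Bigl\|\sum_i\zeta_i\psi(\hat X_{r_i})\Bigr\|_p\le C_p\sqrt N\,\|\psi\|_p\,.
\end{equation}
Consequently, if $t_2-t_1\ge1$,
\begin{equation}\label{e:martint}
  \Bigl\|\int_{t_1}^{t_2}Z_r(\eta)\psi(\hat X_r)\,dr\Bigr\|_p\le C_p\sqrt{t_2-t_1}\,\|\psi\|_p\,.
\end{equation}
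\end{lemma}

\begin{proof}
Let $\bar v=v-\sum\zeta_i\eta^{(m)}(\cdot-r_i)$. Suppose first that $\eta$ is supported in $[0,\infty)$, and use $\hat X_{r_0}$ as the variable of integration. Then $\hat X_{r_i}$ is a function of $\hat X_{r_0}$, $\bar v$ and the $\zeta_k$ with $k<i$. For fixed $\hat X_{r_0}$ the sum is therefore a martingale.

If $\eta$ is supported in $(-\infty,0]$, use $\hat X_{r_{N-1}}$ as the variable of integration, and solve~\eqref{e:main} backward. Then $\hat X_{r_i}$ is a function of $\hat X_{r_{N-1}}$, $\bar v$ and the $\zeta_k$ with $k>i$. The sum is now a martingale when read in reverse order.

In both cases, Burkholder's and H\"older's inequalities bound the $p$-th power of the left side of~\eqref{e:martsum} by
\[
  C_pN^{p/2-1}\sum_i\|\zeta_i\psi(\hat X_{r_i})\|_p^p=C_pN^{p/2}\,\E|\zeta_0|^p\,\|\psi\|_p^p\,.
\]
Conditioning on $v$ replaces $\zeta_i$ by $Z_{r_i}(\eta)$ and does not increase the norm. Integrating over $r_0\in[t_1,t_1+\ell)$ gives~\eqref{e:martint}.
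\end{proof}

\subsection{The perturbed test function}

Let $A=\nabla^\perp H\cdot\nabla$. Fix a test function $\phi$ and put $\psi=\partial_y\phi=\phi'\,\partial_yH$. This function is supported in a compact union of annuli of closed orbits. It has mean zero on each orbit, because $\partial_yH=\dot x$ there. On such an annulus $A=\Lambda^{-1}\partial_\vartheta$ for a smooth angle $\vartheta\in\R/\mathbb Z$, so $A$ is invertible on smooth functions with mean zero on orbits. Define
\[
  \tilde\psi=(1+A)^{2m+3}A^{-m-1}\psi\,,\qquad\theta_u=\int_u^\infty a(r)\,\tilde\psi\circ\Phi_{u-r}\,dr\,.
\]
Since $\int_0^\infty a(r)\,g\circ\Phi_{-r}\,dr=A^{m+1}(1+A)^{-2m-3}g$, we have
\[
  \theta_0=\psi\,,\qquad\partial_u\theta_u=A\theta_u-a(u)\tilde\psi\,.
\]
The $\theta_u$ are smooth and supported in a fixed compact set. Derivatives of $\Phi_u$ grow polynomially on the annuli, so $\|\theta_u\|_{C^1}\le Ce^{-u/2}$. Let
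\[
  \Theta(r,X)=\int_0^\infty v(r+u)\,\theta_u(X)\,du\,.
\]
Then $(\partial_r+A)\Theta=-v\psi+w\tilde\psi$. As $A\phi=0$, every solution of~\eqref{e:main} satisfies
\begin{equation}\label{e:ptf}
  \frac d{dr}\bigl[\phi(X_r)+\e\Theta(r,X_r)\bigr]=\e\,w(r)\tilde\psi(X_r)+\e^2v(r)\,\partial_y\Theta(r,X_r)\,.
\end{equation}

\subsection{Tightness}

We first claim that for $0\le s<t\le T$ with $t-s\ge\e^2$,
\begin{equation}\label{e:statmom}
  \|\phi(\hat X_{t/\e^2})-\phi(\hat X_{s/\e^2})\|_8\le C\sqrt{t-s}\,.
\end{equation}
Integrate~\eqref{e:ptf} along $\hat X$. The terms with $\Theta$ contribute at most $C\e+C(t-s)$. Expand $w$ by Lemma~\ref{l:w}. By~\eqref{e:martint}, the term with index $j\neq0$ contributes at most $C\|\eta_j\|_*\sqrt{t-s}$, which is summable. For $j=0$, replace $\tilde\psi(\hat X_r)$ by $\tilde\psi\circ\Phi_1(\hat X_{r-1})$. By~\eqref{e:duhamel} the total error is at most $C(t-s)$. Since $Z_r(\eta_0)=Z_{r-1}(\eta_0(\cdot-1))$ and $\eta_0(\cdot-1)$ is supported in $[0,2]$, estimate~\eqref{e:martint} applies again. This proves~\eqref{e:statmom}.

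Now let $\Delta(s,t)=(\E|\phi(Y^\e_t)-\phi(Y^\e_s)|^4)^{1/4}$. If $t-s\le\ell\e^2$, then $\frac d{dr}\phi(X_r)=\e v\psi$ gives $\Delta(s,t)\le C(t-s)/\e\le C\sqrt{t-s}$. If $\ell\e^2<t-s\le s$, then Proposition~\ref{p:smooth} with $t_0=s/\e^2$ and~\eqref{e:statmom} give
\[
  \Delta(s,t)^4\le Cs^{-1/2}(t-s)^2+C\e^4\le C(t-s)^{3/2}\,.
\]
Thus $\Delta(s,t)\le C(t-s)^{3/8}$ whenever $t-s\le s$. Summing over the intervals $[2^{-k-1}t,2^{-k}t]$ gives $\Delta(0,t)\le Ct^{3/8}$. If $t-s>s$, then $\Delta(s,t)\le\Delta(0,s)+\Delta(0,t)\le C(t-s)^{3/8}$ as well.

By Kolmogorov's criterion, $\phi(Y^\e)$ is tight. Countably many test functions separate the points of the compact space $\overline\G$, and so embed it in $\R^{\mathbb N}$. Hence $Y^\e$ is tight.

\subsection{Identification of the limit}

Let $Y^\e\to Y$ in distribution along a sequence. Clearly $Y_0=\Pi(X_*)$. Fix $0\le s_0<s<t\le T$ and a continuous function $F$ of the path on $[0,s_0]$, with $|F|\le1$. Write $F^\e=F(Y^\e)$ and $J=[s/\e^2,t/\e^2]$. Constants may now depend on $s$. Note that $F^\e$ is a function of $v|_{(-\infty,s_0/\e^2]}$.

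Consider the signed measures
\[
  \nu^\e(g)=\e^2\int_J\E[F^\e g(X_r)]\,dr\,,\qquad g\in C_c(\R^2)\,.
\]
By Proposition~\ref{p:smooth}, $|\nu^\e(g)|\le C\|g\|_2+C\e^4\|g\|_\infty$. Along a subsequence, therefore, $\nu^\e(g)\to\int\rho g\,dX$ for all such $g$, with $\rho\in L^2(\R^2)$. For smooth $g$, integrating $\frac d{dr}g(X_r)=Ag+\e v\,\partial_yg$ shows that $\nu^\e(Ag)=O(\e)$. So $\rho$ is invariant under $\Phi$, and is almost everywhere a function on $\G$. Moreover,
\begin{equation}\label{e:occ}
  \E\Bigl[F(Y)\int_s^tg(Y_r)\,dr\Bigr]=\int\rho g\,dX\qquad\text{for }g\in C_c(\G)\,.
\end{equation}

For $\eta\in W^{2m,2}(\R)$ and $g\in C_c^\infty(\R^2)$, define
\[
  \mathcal I^\e(\eta,g)=\e\int_J\E\bigl[F^\e Z_r(\eta)\,g(X_r)\bigr]\,dr\,.
\]
We state two lemmas, whose proofs are deferred to Sections~\ref{s:resp} and~\ref{s:quad}.

\begin{lemma}\label{l:resp}
If $\eta$ has compact support, then
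\begin{equation}\label{e:resplim}
  \mathcal I^\e(\eta,g)\longrightarrow\int\rho\;\partial_y\Bigl(\int_0^\infty\eta^{(m)}(-u)\,g\circ\Phi_u\,du\Bigr)dX\,.
\end{equation}
If $\eta$ is supported in an interval of length at most $\ell$ contained in $[-s/(2\e^2),0]$, then
\begin{equation}\label{e:respbd}
  |\mathcal I^\e(\eta,g)|\le C\|\eta\|_*\bigl(\|g\|_2+\e\|g\|_\infty\bigr)\,,
\end{equation}
with $C$ independent of $\eta$ and $g$.
\end{lemma}

\begin{lemma}\label{l:quad}
We have
\[
  \e^2\int_J\E\bigl[F^\e v(r)\,\partial_y\Theta(r,X_r)\bigr]dr\longrightarrow\int\rho\;\partial_y\Bigl(\int_0^\infty R(u)\,\theta_u\,du\Bigr)dX\,.
\]
\end{lemma}

\emph{Step 1: Regularity of $\rho$.}
Apply Lemma~\ref{l:resp} with $\eta=\alpha_i(\cdot+\ell)$, and with $g\circ\Phi_{-\ell}$ in place of $g$. This gives
\[
  \Bigl|\int_0^\ell\alpha_i^{(m)}(u)\int\rho\;\partial_y(g\circ\Phi_{-u})\,dX\,du\Bigr|\le C\|g\|_2\,.
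\]
Substitute $X\mapsto\Phi_uX$ and use the invariance of $\rho$. The left side becomes $|\int\rho\,V_i\cdot\nabla g\,dX|$. By Lemma~\ref{l:control}, $\partial_x$ and $\partial_y$ are combinations of the $V_i\cdot\nabla$ with smooth coefficients. Since $\rho\in L^2$, we conclude that $\rho\in W^{1,2}_{\rm loc}(\R^2)$.

\emph{Step 2: The linear term in~\eqref{e:ptf}.}
By Lemma~\ref{l:w},
\[
  \e\int_J\E\bigl[F^\e w(r)\tilde\psi(X_r)\bigr]dr=\sum_j\mathcal I^\e(\eta_j,\tilde\psi)\,.
\]
The terms with $j\ge1$ vanish, because $Z_r(\eta_j)$ is independent of $v|_{(-\infty,r]}$. Let $N=\lfloor s/(2\e^2)\rfloor-1$. By Lemma~\ref{l:Z} and~\eqref{e:summable}, the terms with $j<-N$ contribute at most
\[
  \frac C\e\Bigl\|\sum_{j<-N}\eta_j\Bigr\|_*\le\frac C\e\Bigl(\sum_{j<-N}\|\eta_j\|_*^2\Bigr)^{1/2}\longrightarrow0\,.
\]
For $-N\le j\le-1$, the $j$-th term is at most $C\|\eta_j\|_*$ by~\eqref{e:respbd}. Each fixed term converges by~\eqref{e:resplim}. We pass to the limit by dominated convergence, and in each term move $\partial_y$ onto $\rho$ using Step~1. The result is
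\[
  \sum_j\mathcal I^\e(\eta_j,\tilde\psi)\longrightarrow-\int\partial_y\rho\int_0^\infty(a*R)(-u)\,\tilde\psi\circ\Phi_u\,du\,dX\,.
\]
The inner integral converges absolutely and is supported in a compact set.

\emph{Step 3: The generator.}
Integrate~\eqref{e:ptf} over $J$, multiply by $F^\e$ and take expectations. The boundary terms $\e\Theta$ vanish in the limit. Step~2 and Lemma~\ref{l:quad} give
\[
  \E\bigl[F(Y)(\phi(Y_t)-\phi(Y_s))\bigr]=-\int\partial_y\rho\;\Psi\,dX\,,
\]
where $\Psi$ is the uniform limit, as $K\to\infty$, of
\[
  \Psi_K=\int_0^K\!\!\int_0^\infty a(r)R(u+r)\,\tilde\psi\circ\Phi_u\,dr\,du+\int_0^KR(u)\,\theta_u\,du\,.
\]
Compare this with
\[
  \int_0^KR(u)\,\psi\circ\Phi_u\,du=\int_0^KR(u)\int_0^\infty a(r)\,\tilde\psi\circ\Phi_{u-r}\,dr\,du\,.
\]
The part with $r>u$ is the second term of $\Psi_K$. After substituting $u\mapsto u+r$, the part with $r<u$ is the first term of $\Psi_K$, restricted to $u+r\le K$. The difference is at most $\|\tilde\psi\|_\infty\sup_{u\ge K}|R(u)|\int r|a(r)|\,dr$, which tends to zero. Hence $\Psi=\int_0^\infty R(u)\,\psi\circ\Phi_u\,du$.

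Since $\partial_y\rho=\rho'\,\partial_yH$ and $\psi=\phi'\,\partial_yH$, the coarea formula and~\eqref{e:Sigma} now give
\begin{equation}\label{e:weak}
  \E\bigl[F(Y)(\phi(Y_t)-\phi(Y_s))\bigr]=-\mathcal E(\rho,\phi)
\end{equation}
for every test function $\phi$.

\emph{Step 4: The gluing conditions.}
Let $u\in\D$. Apply~\eqref{e:weak} to the test functions of Lemma~\ref{l:weak}, and use~\eqref{e:occ} with $g=Lu$. We obtain
\[
  \E\Bigl[F(Y)\Bigl(u(Y_t)-u(Y_s)-\int_s^tLu(Y_r)\,dr\Bigr)\Bigr]=0\,.
\]
Letting $s\downarrow s_0$ shows that $Y$ solves the martingale problem. This proves Proposition~\ref{p:trunc}.\qed

\subsection{Proof of Lemma~\ref{l:resp}}\label{s:resp}

Let $\eta$ be supported in $[-K,K]$. For small $\e$ and $r\in J$, the function $\eta(\cdot-r)$ vanishes on $(-\infty,s_0/\e^2]$. Shifting $v$ in this direction changes neither $F^\e$ nor $X_0$. By~\eqref{e:ibp} and~\eqref{e:var},
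\[
  \E\bigl[F^\e Z_r(\eta)g(X_r)\bigr]=\e\int_0^K\eta^{(m)}(-u)\,\E\bigl[F^\e\,\partial_y(g\circ\Phi^\e_{r-u,r})(X_{r-u})\bigr]\,du\,.
\]
By~\eqref{e:gron}, replacing $\Phi^\e_{r-u,r}$ by $\Phi_u$ changes the right side by $O(\e^2)$. Multiply by $\e$ and integrate over $J$. Shifting $r$ by $u$ costs a further $O(\e^2)$, so
\[
  \mathcal I^\e(\eta,g)=\nu^\e\Bigl(\partial_y\int_0^K\eta^{(m)}(-u)\,g\circ\Phi_u\,du\Bigr)+O(\e)\,.
\]
This proves~\eqref{e:resplim}.

For~\eqref{e:respbd} we may assume $\|\eta\|_*=1$. Fix $r_0\in[s/\e^2,s/\e^2+\ell)$, and let $r_i=r_0+i\ell$ be the $N\le C/\e^2$ points of this form in $J$. Let $\zeta_i$ be the kicks associated with $\eta(\cdot-r_i)$. These functions are supported in $[t_0,\infty)$, where $t_0=s/(2\e^2)$. Both $F^\e$ and $X$ are functions of $v$, so
\[
  \Bigl|\sum_i\E\bigl[F^\e Z_{r_i}(\eta)g(X_{r_i})\bigr]\Bigr|=\Bigl|\E\Bigl[F^\e\sum_i\zeta_ig(X_{r_i})\Bigr]\Bigr|\le C\sqrt N\|g\|_2+C\e^4N\|g\|_\infty\,.
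\]
The inequality follows from Proposition~\ref{p:smooth} and~\eqref{e:martsum}. Multiply by $\e$ and integrate over $r_0$.\qed

\subsection{Proof of Lemma~\ref{l:quad}}\label{s:quad}

Fix $u\ge0$, and put $g=\partial_y\theta_u$ and $q(r)=v(r)v(r+u)-R(u)$. By dominated convergence in $u$ and the convergence of $\nu^\e$, it suffices to show that
\[
  G(X)=\e^2\int_Jq(r)\,g(X_r)\,dr
\]
tends to zero in $L^1(\Prob)$. It is bounded in $L^2(\Prob)$, so by Proposition~\ref{p:smooth} we need only show that $\|G(\hat X)\|_2\to0$.

Cut $J$ into intervals of fixed length $K$ and one shorter interval. By stationarity and~\eqref{e:duhamel},
\[
  \limsup_{\e\to0}\|G(\hat X)\|_2\le(t-s)\,\Bigl\|\frac1K\int_0^Kq(r)\,g\circ\Phi_r\,dr\Bigr\|_2\,.
\]
The square of the last norm is at most $\|g\|_2^2\,K^{-2}\int_0^K\!\int_0^K|\E q(r)q(r')|\,dr\,dr'$. By Wick's formula, $\E q(r)q(0)=R(r)^2+R(r+u)R(r-u)$, which tends to zero as $|r|\to\infty$. Letting $K\to\infty$ finishes the proof.\qed

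\section{Proof of Proposition~\ref{p:smooth}}\label{s:nash}

Let $n=\lfloor t_0/\ell\rfloor$. Apply Lemma~\ref{l:split} to the functions $\alpha_i(\cdot-k\ell)$, for $1\le i\le d$ and $0\le k<n$, together with the functions that define $\zeta$. This is allowed, because different blocks $(k\ell,(k+1)\ell)$ are disjoint from one another and from $[t_0,\infty)$. Let $z_k\in\R^d$ be the kicks in the $k$-th block, and put
\[
  \bar v=v-\sum_{k,i}z_{k,i}\,\alpha_i^{(m)}(\cdot-k\ell)\,,\qquad\mathcal G=\sigma(\bar v,\zeta)\,.
\]
The $z_k$ are independent standard Gaussian vectors, independent of $\mathcal G$. Outside $(0,n\ell)$ we have $\bar v=v$. In particular, $X_0$ and $v|_{[n\ell,\infty)}$ are $\mathcal G$-measurable. Define
\[
  \Omega_1=\Bigl\{\int_{k\ell}^{(k+1)\ell}|\bar v|\le\e^{-1/2}\text{ for all }k<n\Bigr\}\,,\qquad\Omega_0=\Omega_1\cap\{|z_0|\le\e^{-1/2}\}\,.
\]
Since $\E\bar v(r)^2\le R(0)$ and $n\le T/\e^2$, Markov's inequality with a high moment gives $\Prob(\Omega_0^c)\le C\e^8$. In the next two subsections we condition on $\mathcal G$ and work on $\Omega_1$.

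\subsection{One step of the chain}

We have $X_{(k+1)\ell}=\Xi_{z_k}(X_{k\ell})$, where $\Xi_z$ is an area-preserving diffeomorphism that also depends on $k$ and $\bar v$. By~\eqref{e:gron} and~\eqref{e:var}, uniformly in $X$ and $k$,
\begin{align*}
  D_z\Xi_z(X)&=\e\,D\Phi_\ell(X)\bigl(V(X)+O(\e^{1/2})\bigr)&&\text{for }|z|\le\e^{-1/2}\,,\\
  D_z\Xi_z^{-1}(X)&=-\e\bigl(V(\Xi_0^{-1}X)+O(\e^{1/2})\bigr)&&\text{for }|z|\le2\,.
\end{align*}
For the second formula, differentiate $\Xi_z(\Xi_z^{-1}X)=X$ and use that $V$ is Lipschitz.

We use the following elementary fact. Let $W$ be a $2\times d$ matrix with $cI\le WW^T\le CI$. Let $g$ map a ball in $\R^d$, centered at $0$ and of radius at least $2$, into $\R^2$, with $|Dg-W|\le\delta$ for a sufficiently small $\delta$. Then the image under $g$ of the standard Gaussian measure restricted to the ball has a density. This density is at most $C'$ everywhere, and at least $c'$ on the disc $B(g(0),c')$, where $c'$ and $C'$ depend only on $c$, $C$ and $d$.

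To see this, write $z=(z',z'')\in(\ker W)^\perp\oplus\ker W$. For fixed $z''$, the map $z'\mapsto g(z',z'')$ is uniformly bi-Lipschitz, which gives the upper bound. For $|z''|\le1$ we have $|g(0,z'')-g(0)|\le\delta$, so the image of $\{|z'|\le1\}$ contains a fixed disc around $g(0)$. Integrating over $z''$ gives the lower bound.

After rescaling by $\e$, Lemma~\ref{l:control} and this fact have two consequences.
\begin{enumerate}
  \item On $\{|z_0|\le\e^{-1/2}\}$, the law of $X_\ell$ has a density $\rho_1\le C\e^{-2}$.
  \item For standard Gaussian $z$, the law of $\Xi_z^{-1}X$ dominates $c$ times the uniform law on $B(\Xi_0^{-1}X,c\e)$.
\end{enumerate}

\subsection{The Nash inequality}

Let $\rho_k$ be the sub-probability density of $X_{k\ell}$ on $\{|z_0|\le\e^{-1/2}\}$, and put $e_k=\|\rho_k\|_2^2$. By (1), $e_1\le C\e^{-2}$. Since $\Xi_z$ preserves area, $\rho_{k+1}=\E_z[\rho_k\circ\Xi_z^{-1}]$, and so
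\[
  e_k-e_{k+1}=\int\Var_z\bigl(\rho_k(\Xi_z^{-1}X)\bigr)\,dX\ge c\int\Var_{B(X,c\e)}(\rho_k)\,dX\,.
\]
Here $\Var_B$ is the variance under the uniform law on $B$. We used (2), the formula $\Var g=\min_\lambda\E(g-\lambda)^2$, and the substitution $X\mapsto\Xi_0X$.

Let $\varphi$ be the Fourier transform of the uniform law on the unit disc. By Plancherel's theorem, the last integral is a constant times $\int(1-|\varphi(c\e\xi)|^2)|\hat\rho_k|^2\,d\xi$. Hence
\[
  e_k-e_{k+1}\ge c\int\min(1,\e^2|\xi|^2)\,|\hat\rho_k(\xi)|^2\,d\xi\,.
\]
Since $|\hat\rho_k|\le1$, splitting the frequencies at $|\xi|=r$ gives
\[
  e_k\le C_1r^2+\frac{C\,(e_k-e_{k+1})}{\min(1,\e^2r^2)}\,.
\]
Choose $r$ so that $C_1r^2=e_k/2$. As $e_k\le e_1\le C\e^{-2}$, we have $\min(1,\e^2r^2)\ge c\e^2e_k$. Thus $e_k-e_{k+1}\ge c\e^2e_k^2$. It follows that $1/e_{k+1}\ge1/e_k+c\e^2$, and therefore
\begin{equation}\label{e:nash}
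  \|\rho_n\|_2^2\le\frac C{n\e^2}\,.
\end{equation}

\subsection{Conclusion}

We can write $G(X)=\tilde G(X_{n\ell})$, where $\tilde G$ is a $\mathcal G$-measurable random function on $\R^2$. Also $\|\tilde G\|_2=\|G(\hat X)\|_2$. By~\eqref{e:nash} and the Cauchy--Schwarz inequality,
\[
  \E\bigl[\mathbf 1_{\Omega_0}|G(X)|\bigr]=\E\Bigl[\mathbf 1_{\Omega_1}\int\rho_n|\tilde G|\,dX\Bigr]\le\frac C{\e\sqrt n}\,\|G(\hat X)\|_2\,.
\]
The contribution of $\Omega_0^c$ is at most $C\e^4(\E\,G(X)^2)^{1/2}$. Since $n\ge t_0/(2\ell)$, the proposition follows.\qed

\appendix

\section{Proof of Lemma~\ref{l:coef}}\label{a:coef}

Let $\bar R(u)=\int_0^1R(u+s)\,ds$. By (N1), $|R-\bar R|\le\kappa$ and $|\bar R'|\le\kappa$ on $[0,\infty)$. Suppose that a continuous function $g$ and its primitive $\int_0^ug$ are both bounded by $B$. Integrating $\bar Rg$ by parts, we get
\begin{equation}\label{e:dirichlet}
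  \Bigl|\int_K^{K'}R(u)g(u)\,du\Bigr|\le CB\Bigl(\sup_{u\ge K}|R(u)|+\int_K^\infty\kappa\Bigr)\,,\qquad0\le K<K'\,.
\end{equation}

\emph{Proof of (1).} Taking $g=\cos(\xi u)$ shows that the integral defining $S$ converges uniformly on $\{|\xi|\ge\xi_0\}$, and is bounded there. Since $R\mathbf 1_{[-K,K]}\to R$ as tempered distributions, $S$ is the density of the spectral measure away from $0$. There is no atom at $0$, because $R\to0$. This also gives the formula for $\beta(\gamma)$ in~\eqref{e:fourier}.

Orient $C_j(h)$ by the flow. Along it $dx=\partial_yH\,dt$, so
\begin{equation}\label{e:line}
  K_{j,h}(u)=\oint_{C_j(h)}(\partial_yH)\circ\Phi_u\,dx\,,\qquad\int_0^uK_{j,h}=\oint_{C_j(h)}(x\circ\Phi_u-x)\,dx\,.
\end{equation}
For bounded $h$ the orbits have bounded length, so both expressions are bounded uniformly in $u$ and $h$. By~\eqref{e:dirichlet}, the integral in~\eqref{e:Sigma} converges uniformly for bounded $h$, including near the vertices. In particular $\Sigma$ is continuous.

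Next, $K_{j,h}(u)=\Lambda\sum_n|g_n|^2\cos(2\pi nu/\Lambda)$, and $g_0=0$. By~\eqref{e:dirichlet} we may integrate term by term, which gives the formula for $\Sigma$ in~\eqref{e:fourier}. It is positive because $S>0$ and $x$ is not constant on a closed orbit.

\emph{Proof of (2).} As $h\to h_k$, the region between $C_j(h)$ and the separatrices $\gamma\subset O_k$ that border $\Pi^{-1}(I_j)$ has vanishing area. Each of these separatrices appears once in its boundary, since $H-h_k$ changes sign across a separatrix. Stokes' theorem applied to~\eqref{e:line} gives, for each $u$,
\[
  K_{j,h}(u)\longrightarrow\sum_\gamma\int_\R\dot x_\gamma(t+u)\,\dot x_\gamma(t)\,dt\,.
\]
The convergence is bounded, and the tails in~\eqref{e:Sigma} are uniformly small. As $\dot x_\gamma$ decays exponentially, we obtain $\Sigma_j(h)\to\sum_\gamma\beta(\gamma)=\beta_{kj}$.

A separatrix is tangent at a saddle to an eigenvector of $D\nabla^\perp H$. Since $\partial_y^2H\ne0$ there, $e_2$ is not an eigenvector. So $\dot x_\gamma\not\equiv0$, and $\beta(\gamma)>0$ by~\eqref{e:fourier}.

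\emph{Proof of (3).} Near an extremum, the orbits rescaled by $|h-h_k|^{-1/2}$ converge to an orbit of the linearized flow. Thus $\Lambda$ has a finite positive limit, $\sum|g_n|^2\le C|h-h_k|$ and $|g_1|^2\ge c|h-h_k|$. Now use~\eqref{e:fourier}.\qed

\section{Proof of Lemma~\ref{l:control}}\label{a:control}

For $X\in\R^2$ and a unit vector $q$, let $p(u)$ be the first component of $D\Phi_u(X)q$. Since $\det D\Phi_u=1$,
\begin{equation}\label{e:det}
  \det\Bigl(q,\int\alpha^{(m)}(u)\,D\Phi_u(X)^{-1}e_2\,du\Bigr)=\int\alpha^{(m)}(u)\,p(u)\,du
\end{equation}
for all $\alpha\in C_c^\infty(0,\infty)$. Call $(X,q)$ \emph{bad} if $p$ is a polynomial of degree less than $m$ on $[0,\infty)$. We claim that there are no bad pairs.

The set of bad pairs is closed, and is forward invariant under the normalized linearized flow. Every orbit of $\Phi$ is closed or converges to a critical point. So if there is a bad pair, there is one in which $X$ is a critical point or lies on a closed orbit.

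If $X$ is critical, then $p''=-\det(\nabla^2H(X))\,p$. The only polynomial solution is $p=0$. This forces $q=\pm e_2$, and then $p'(0)=\pm\partial_y^2H(X)$. This number is nonzero at saddles by (H), and at extrema by definiteness. We have a contradiction.

Suppose that $X$ lies on a closed orbit. The quantity $E=\nabla H(\Phi_uX)\cdot D\Phi_u(X)q$ does not depend on $u$. At a leftmost and at a rightmost point of the orbit we have $\partial_yH=0$, while $\partial_xH$ takes nonzero values of opposite signs. Each time the orbit passes one of these points, $p=E/\partial_xH$. Both points are visited infinitely often, so the polynomial $p$ is constant, and comparing signs gives $E=0$ and $p=0$. But $E=0$ means that $q$ is parallel to $\nabla^\perp H(X)$. Then $p$ is a nonzero multiple of $\dot x$, which does not vanish identically. This proves the claim.

Thus for each $(X,q)$ some $\alpha$ makes~\eqref{e:det} nonzero, and the same $\alpha$ works for nearby pairs. Outside a large disc, $D\Phi_u(X)$ is a rotation that does not depend on $X$. By compactness, there are finitely many functions $\alpha_i$ with $\sum_i\det(q,V_i(X))^2\ge c$ for all $X$ and $q$. Choose $\ell\ge2$ so that $(0,\ell)$ contains their supports, and multiply them by a small constant.\qed

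\end{document}
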